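\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\title{Subhomogeneity and Extreme Rays of Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

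\begin{abstract}
We show that subhomogeneity of the minimal operator system over a convex cone imposes an algebraic structure on its extreme rays. For a semialgebraic or subanalytic cone of any dimension, they must lie on finitely many points and arcs of rational or elliptic curves. For an arbitrary cone, every smooth piece of the set of extreme rays has a dense open subset consisting of such arcs. The bound on the genus is sharp. Among smooth linearly normal real varieties, exactly the rational and elliptic normal curves yield subhomogeneous systems, and their subhomogeneity degree is half the dimension of the cone, rounded up. Among the cones over orbitopes of compact connected Lie groups, exactly the cones of positive semidefinite Toeplitz matrices have subhomogeneous minimal systems.
\end{abstract}

\section{Introduction}

A convex cone \(C\) has a smallest extension \(C^{\min}\) to all matrix levels, whose positive elements are the separable ones. This operator system is subhomogeneous if separability can always be decided by compressing to one fixed matrix size. Dually, every matrix-valued linear map that is positive on \(C\) must be a sum of compressions of positive maps of that size. Halmos' theorem on two projections gives such a decomposition for the cone over a square, and the matrix Fej\'er--Riesz theorem gives one for the cones over trigonometric moment curves. One would like to know which other cones admit a theorem of this kind.

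Finite-dimensional realizations of minimal systems were studied in \cite{FNT}. Dannem\"uller and Netzer \cite{DN} characterized subhomogeneity in several ways and raised the above question for both polyhedral and non-polyhedral cones. Netzer \cite{N1} answered it for cones over polygons and for several families of polyhedral cones in higher dimensions; see also \cite{EG}. In \cite{N2} he gave a negative answer for the complex positive semidefinite cones of size at least two and the Lorentz cones of dimension at least four, by extending a construction of Woronowicz \cite{Wor}. These arguments use the combinatorics or the symmetry of the particular cone.

Our main result is a restriction that applies to cones of every dimension and needs neither. If \(C^{\min}\) is subhomogeneous, then every smooth piece of positive dimension of the set of extreme rays is one-dimensional and, on a dense open subset, algebraic of genus zero or one (Theorem~\ref{thm:main}). For semialgebraic and subanalytic cones this accounts for all extreme rays: they lie on finitely many points and arcs of rational or elliptic curves (Corollary~\ref{cor:global}). Algebraicity is part of the conclusion. The non-subhomogeneity results of \cite{N2} are special cases, and the theorem also rules out the real positive semidefinite cones from size three on, multivariate moment cones, and the exponential cone.

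We then classify two large families completely. A smooth linearly normal real variety yields a subhomogeneous system if and only if it is a rational or elliptic normal curve (Theorem~\ref{thm:normal}). Hence the genus bound is optimal, and elliptic curves provide systems of arbitrarily large subhomogeneity degree. Using a second obstruction, which limits the number of zeros of a positive map, we show that the Toeplitz cones are the only examples among the cones over orbitopes of compact connected Lie groups (Theorem~\ref{thm:orbitopes}). We do not obtain a list of all cones with subhomogeneous minimal system. In particular, our theorems do not restrict the position of isolated extreme rays, which is the subject of \cite{N1}.

The proof of the main result first extracts from subhomogeneity a positive map whose kernel determines a general extreme point. This map exposes faces of the higher levels of \(C^{\min}\) on which polynomials of arbitrarily high degree become linear. On these faces we test subhomogeneity with vector bundles. Schwarzenberger's bundles \cite{Sch} exclude dimension two and higher, and flat unitary bundles exclude genus two and higher.

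Several of these ideas have a history. Kernels of positive maps are central in \cite{Wor,N2}. Our dimension argument is related to the absence of uniform denominators for nonnegative polynomials \cite{Rez}. Flat unitary bundles are a standard tool in operator theory on multiply connected domains \cite{AD}, where the same threshold between genus one and two appears in the rational dilation problem \cite{DM}. For rational normal curves, subhomogeneity is known from the Fej\'er--Riesz theorem and Gurvits' separation theorem; see \cite{FM}. For elliptic curves, the corresponding description of scalar nonnegative functions is due to Kummer and Zalar \cite{KZ}.

\section{Preliminaries}

Let \(C\) be a proper cone in a real vector space \(V\) of dimension \(n\), so \(C\) is closed, convex, pointed and has an interior point \(u\). Fix an interior point \(\ell\) of the dual cone and put
\[
K=\{x\in C\mid \ell(x)=1\},\qquad X=\overline{\operatorname{ext}K}.
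\]
We identify linear forms on \(V\) with affine functions on \(\{\ell=1\}\), and regard this hyperplane as a chart of the projective space of \(V\).

The minimal operator system has the cones
\(C^{\min}_s=\operatorname{cone}\{A\otimes c\mid A\in\Her_s,\ A\geqslant0,\ c\in C\}\).
It is \emph{\(d\)-subhomogeneous} if it has a unital complete order embedding into \(\Mat_d(\mathcal A)\) for a commutative \(C^*\)-algebra \(\mathcal A\). The least such \(d\) is the \emph{subhomogeneity degree}. A \emph{positive map of size \(s\)} is a linear map \(F\colon V\to\Her_s\) with \(F(x)\geqslant0\) for all \(x\in X\). We use subhomogeneity only through the following criterion, which is \cite[Theorem~4.1]{DN} applied to \(C^{\min}\).

\begin{proposition}\label{prop:small}
The system \(C^{\min}\) is \(d\)-subhomogeneous if and only if every positive map, of any size \(s\), is a finite sum of maps \(A^*\pi A\), where \(\pi\) is a positive map of size \(d\) and \(A\in\Mat_{d,s}(\CC)\).
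\end{proposition}

We call the maps \(A^*\pi A\) \emph{small}. By Carath\'eodory's theorem, \(ns^2\) of them suffice. Note that if \(F(x)z=0\) for some \(x\in X\), the same holds for every positive summand of \(F\).

A form \(\varphi\in V^*\) is \emph{round at} \(x\in K\) if \(\varphi(x)=0\) and \(\varphi(y)\geqslant c\|y-x\|^2\) on \(K\) for some \(c>0\). If such a form exists, \(x\) is a \emph{round point}.

\begin{lemma}\label{lem:round}
Round points are extreme and dense in \(X\). Let \(Z\) be a compact set with convex hull \(K\) which is a \(C^2\)-submanifold near a round point \(x\). Then all points of \(Z\) near \(x\) are round, and the forms that are round at \(x\) span the annihilator of \(\R x+T_xZ\).
\end{lemma}

\begin{proof}
Round points are exposed. A point of \(K\) that is farthest from some point of the Euclidean space \(\{\ell=1\}\) is round. Letting the second point tend to infinity shows that every open half-space meeting \(K\) contains a round point. So \(K\) is the closed convex hull of its round points, and density follows from Milman's theorem.

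By convexity, roundness can be checked on \(Z\). Let \(\varphi\) be round at \(x\), so that \(\varphi|_Z\) has positive definite Hessian there. For \(x'\in Z\) near \(x\), subtract from \(\varphi\) a small affine function with the same value and differential along \(Z\) at \(x'\). The result is round at \(x'\). Finally, a form \(\psi\) vanishing on \(\R x+T_xZ\) is \(O(\|y-x\|^2)\) on \(Z\), so \(t\varphi+\psi\) is round at \(x\) for large \(t\).
\end{proof}

We also need Proposition~\ref{prop:small} for maps that are positive only on a face. Let \(F_0\) be a positive map with values in the Hermitian forms on a finite-dimensional space \(W\), and put \(W_x=\ker F_0(x)\). A linear map \(G\) from \(V\) to the Hermitian forms on \(W\otimes\CC^k\) is \emph{admissible} if \(G(x)\geqslant0\) on \(W_x\otimes\CC^k\) for all \(x\in X\). We write \([G]\) for the family of these restrictions. Such families form a finite-dimensional space, which we equip with the supremum norm.

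\begin{lemma}\label{lem:face}
Let \(C^{\min}\) be \(d\)-subhomogeneous and \(G\) admissible. Then \([G]\) is a finite sum \(\sum_j[G_j]\), where each \(G_j\) is admissible and \([G_j]\) is a limit of restrictions of small maps.
\end{lemma}

\begin{proof}
For \(\varepsilon>0\), compactness of \(X\) and of the unit sphere shows that \(G+\varepsilon\ell I+tF_0\otimes I_k\) is positive for large \(t\). Write it as a sum of small maps, whose number does not depend on \(\varepsilon\). Their restrictions lie between \(0\) and \([G+\varepsilon\ell I]\), so they converge along a sequence \(\varepsilon\to0\).
\end{proof}

Finally, let \(\Gamma\) be a smooth irreducible projective curve defined over \(\R\), with complex conjugation \(\sigma\) and a real line bundle \(L\). For a vector bundle \(E\), put \(E^\sigma=\overline{\sigma^*E}\) and \(\mu(E)=\deg E/\rank E\). An \emph{\(L\)-valued Hermitian form} on \(E\) is a pairing \(h\colon E^\sigma\otimes E\to L\) with Hermitian symmetry. If \(h\) is generically nondegenerate, its determinant shows that
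\begin{equation}\label{eq:slope}
\mu(E)\leqslant\tfrac12\deg L,
\end{equation}
with equality exactly if \(h\) is nondegenerate everywhere. We use three classical facts.
\begin{enumerate}
\item[(V1)] An irreducible unitary local system defines a stable bundle of degree zero, and tensor products of semistable bundles are semistable \cite{NS}.
\item[(V2)] If a line bundle \(N\) has degree greater than twice the genus, then the multiplication map \(H^0(N)\otimes H^0(N)\to H^0(N^2)\) is onto \cite{Mum}.
\item[(V3)] In genus zero or one, a semistable bundle of integer slope has a line subbundle of the same slope; see \cite{Ati} for genus one.
\end{enumerate}

\section{Extreme rays in arbitrary dimension}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let \(C\) be a proper cone such that \(C^{\min}\) is subhomogeneous. Let \(M\) be a nonempty relatively open subset of \(X\) which is a \(C^2\)-submanifold of positive dimension. Then \(\dim M=1\), and a dense open subset of \(M\) is a union of open arcs, each contained in an irreducible real algebraic curve of geometric genus at most one.
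\end{theorem}

Throughout the proof, \(C^{\min}\) is \(d\)-subhomogeneous. It suffices to find one such arc in every nonempty open subset of \(M\), so we are free to shrink \(M\). By Lemma~\ref{lem:round}, we may assume that all its points are round. By noetherianity, we may also assume that all its nonempty open subsets have the same Zariski closure \(Y\subseteq\mathbb P(V_\CC)\). Then \(Y\) is irreducible and defined over \(\R\). We have to show that \(Y\) is a curve of geometric genus at most one.

Let \(R=\bigoplus_eR_e\) be the complex homogeneous coordinate ring of \(Y\). We view \(R_e\) as the space of polynomial functions of degree at most \(e\) on \(Y\cap\{\ell=1\}\). Let \(\KK=\CC(Y)\), and let \(\bx\in V\otimes\KK\) be the generic point, normalized by \(\ell(\bx)=1\).

We start by constructing positive maps with many prescribed zeros. Write \(\mathbf 1\) for the all-ones column vector.

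\begin{lemma}\label{lem:zeros}
Let \(\varphi\) be round at \(x_0\in M\), and let \(s\geqslant1\). For distinct \(x_1,\ldots,x_s\in M\) close to \(x_0\), there is a positive map \(F\) of size \(s\) such that the \(i\)-th column of \(F(x_i)\) vanishes for every \(i\), and
\[
F\longrightarrow\varphi\cdot(I_s+\mathbf 1\mathbf 1^*)\qquad\text{as }x_1,\ldots,x_s\to x_0.
\]
\end{lemma}

\begin{proof}
Choose a tuple \(\alpha\) of affine functions that gives coordinates on \(M\) centered at \(x_0\), such that \(\varphi=|\alpha|^2+\rho(\alpha)\), where \(\rho\) and its first two derivatives vanish at \(0\). Let \(U\subseteq M\) be a coordinate ball around \(x_0\) on which \(\|D^2\rho\|\leqslant\eta:=1/(8s)\). For \(x_i\in U\), put \(a_i=\alpha(x_i)\) and \(r_i=|\alpha-a_i|\).

Let \(\rho_{ii}\) be the affine Taylor polynomial of \(\rho\) at \(a_i\). For \(i<j\), put
\[
\rho_{ij}=\rho_{ji}=\rho_{ii}+c_{ij}\langle\alpha-a_i,a_j-a_i\rangle,
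\]
where \(c_{ij}\) is chosen so that \(\rho_{ij}(a_j)=\rho(a_j)\). Then \(|c_{ij}|\leqslant\eta/2\). The function \(\rho-\rho_{ij}\) vanishes at \(a_i\) and \(a_j\), and its gradient at both points has norm at most \(\frac32\eta|a_i-a_j|\). Expanding at the nearer of the two points and using \(|a_i-a_j|\leqslant2\max(r_i,r_j)\), we get \(|\rho-\rho_{ij}|\leqslant4\eta r_ir_j\) on \(U\). This also holds for \(i=j\).

Now define the affine functions
\[
f_{ij}=\varphi-\langle\alpha,a_i+a_j\rangle+\langle a_i,a_j\rangle-\rho_{ij}(\alpha),
\qquad F=\bigl((1+\delta_{ij})f_{ij}\bigr)_{i,j}.
\]
On \(U\) we have \(f_{ij}=\langle\alpha-a_i,\alpha-a_j\rangle+\rho-\rho_{ij}\), which vanishes at \(x_i\) and \(x_j\). There \(F\) is the sum of a Gram matrix, the matrix \(\operatorname{diag}(r_i^2)\), and a matrix with entries bounded by \(r_ir_j/s\) in absolute value. So \(F\geqslant0\) on \(U\) by the Cauchy--Schwarz inequality. As the \(x_i\) tend to \(x_0\), each \(f_{ij}\) tends to \(\varphi\). Since \(\varphi>0\) on the compact set \(X\setminus U\), eventually \(F>0\) there.
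\end{proof}

The small summands of these maps cannot have so many isolated zeros. This forces kernels along all of \(Y\).

\begin{proposition}\label{prop:separate}
There is a positive map \(\pi_0\), of some size \(d_0\), such that
\[
\{y\in V\otimes\KK\mid\pi_0(y)\ker\pi_0(\bx)=0\}=\KK\bx.
\]
\end{proposition}

\begin{proof}
For any positive map \(\pi\), let \(S_\pi\) be the corresponding \(\KK\)-vector space on the left. We have \(\bx\in S_\pi\) and \(S_{\pi\oplus\pi'}=S_\pi\cap S_{\pi'}\). Hence some \(S=S_{\pi_0}\) is contained in all \(S_\pi\). The complex conjugate of a positive map is positive, so \(S\) is spanned by vectors \(\by\) with real polynomial coordinates. If \(\pi\) attains its generic rank at \(x\in M\), specialization gives
\begin{equation}\label{eq:special}
\pi(\by(x))\ker\pi(x)=0.
\end{equation}
We claim that, for each such \(\by\),
\begin{equation}\label{eq:tangent}
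\varphi(\by(x_0))=0\quad\text{whenever \(\varphi\) is round at \(x_0\in M\).}
\end{equation}

Put \(m=\dim R_d\) and fix \(s\). Arbitrarily close to \(x_0\), we can choose distinct points \(x_1,\ldots,x_s\in M\) such that any \(m\) of them impose independent conditions on \(R_d\). A positive map of size \(d\) then drops below its generic rank at fewer than \(m\) of these points, since a nonzero minor vanishes wherever it does.

Take \(F\) from Lemma~\ref{lem:zeros} and write it as a sum of \(ns^2\) small maps. For a summand \(G=A^*\pi A\), the \(i\)-th column of \(A\) lies in \(\ker\pi(x_i)\). By \eqref{eq:special}, the \(i\)-th column of \(G(\by(x_i))\) vanishes for all but at most \(m\) indices \(i\). Let the points tend to \(x_0\). The summands remain bounded, and along a subsequence we obtain
\[
\varphi\cdot(I_s+\mathbf 1\mathbf 1^*)=\sum_jG_j,
\]
where each \(G_j\) is positive and the Hermitian matrix \(G_j(y_0)\), with \(y_0=\by(x_0)\), is supported on a principal block of size at most \(m\). Choose \(c\) with \(cu\pm y_0\in C\). Then \(|\mathbf 1^*G_j(y_0)\mathbf 1|\leqslant cm\tr G_j(u)\), and summation gives
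\[
(s+s^2)\,|\varphi(y_0)|\leqslant2cms\,\varphi(u).
\]
Letting \(s\to\infty\) proves \eqref{eq:tangent}.

Suppose that \(S\neq\KK\bx\). Then we can choose \(\by\neq0\) with \(\ell(\by)=0\). By \eqref{eq:tangent} and Lemma~\ref{lem:round}, \(\by\) is a vector field tangent to \(M\). Let \(x(t)\) be a nonconstant integral curve through a general point \(x_0\in M\), and let \(w(t)\) be a differentiable section of \(\ker\pi_0(x(t))\). By \eqref{eq:special},
\[
\pi_0(x)\dot w=-\pi_0(\dot x)w=0.
\]
Hence \(\ker\pi_0(x(t))\) is constant, and \(x(t)\) lies in \(\{y\mid\pi_0(y)\ker\pi_0(x_0)=0\}\). Since \(x_0\) is general, this space is the specialization of \(S\) at \(x_0\). By \eqref{eq:tangent}, a form that is round at \(x_0\) thus vanishes along \(x(t)\), which is impossible.
\end{proof}

To exclude \(\dim Y\geqslant2\), we need a positive semidefinite matrix polynomial that is far from being a sum of Hermitian squares. The following one comes from a metric on a Schwarzenberger bundle \cite{Sch}.

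\begin{lemma}\label{lem:schwarz}
For every \(e\geqslant1\) there are square matrices \(P,Q\) of forms in \(t=(t_0,t_1,t_2)\) with the following properties. The matrix \(P\) has degree \(2e\) and is positive semidefinite and nonzero on \(\R^3\setminus\{0\}\). Moreover \(PQ=0\), and every nonzero homogeneous row \(g\) with \(gQ=0\) has degree at least \(2e\).
\end{lemma}

\begin{proof}
Let \(\Theta(t)\) be the linear combination of the Pauli matrices with coefficients \(t_i\), and let \(J(t)\) be its action as a derivation on \(\Sym^{2e+1}\CC^2\). For real \(t\), this operator is Hermitian with eigenvalues \(\pm|t|,\pm3|t|,\ldots,\pm(2e+1)|t|\), where \(|t|^2=\sum t_i^2\). Put
\[
P=\prod_{j=1}^e\bigl(J^2-(2j-1)^2|t|^2\bigr),\qquad Q=J^2-(2e+1)^2|t|^2.
\]
Only the assertion about \(g\) needs proof. Substitute \(\Theta=\xi\det(\eta,\cdot)+\eta\det(\xi,\cdot)\) for linearly independent \(\xi,\eta\in\CC^2\). This makes \(t\) bilinear in \((\xi,\eta)\) and covers a dense subset of \(\CC^3\). The eigenvectors of \(\Theta\) are \(\xi\) and \(\eta\), so the range of \(Q\) consists of the multiples of \(\xi\eta\). The functional \(w\mapsto g(\xi w)\) on \(\Sym^{2e}\CC^2\) therefore vanishes on the multiples of \(\eta\), and hence
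\[
g(\xi v^{2e})=a(\xi,\eta)\det(\eta,v)^{2e}\qquad(v\in\CC^2).
\]
Thus \(a\eta_1^{2e}\) and \(a\eta_2^{2e}\) are polynomials of degree \(\deg g\) in \(\eta\). So \(a\) is a polynomial, and it vanishes if \(\deg g<2e\). In that case \(g\) vanishes on the multiples of \(\xi\), and by symmetry on those of \(\eta\). Hence \(g=0\).
\end{proof}

\begin{proposition}\label{prop:dimension}
The variety \(Y\) is a curve.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:separate}, the linear forms \(y\mapsto(\pi_0(y)w)_i\), with \(w\in\ker\pi_0(\bx)\), span the annihilator of \(\bx\) over \(\KK\). Clearing denominators, we find \(c\geqslant0\) and a nonzero real \(q\in R_c\) such that for every \(b\in V^*\)
\begin{equation}\label{eq:conductor}
q\cdot\bigl(b(y)-\ell(y)b(\bx)\bigr)=\sum_{i=1}^{d_0}\bigl(\pi_0(y)w_{b,i}\bigr)_i\qquad(y\in V),
\end{equation}
where \(w_{b,i}\in R_{c+1}^{d_0}\cap\ker\pi_0(\bx)\).

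Fix \(e\geqslant1\) and put \(W=R_{e+c}^*\). Every \(w\in R_{e+c}^{d_0}\cap\ker\pi_0(\bx)\) defines a map \(A_w\colon W\to\CC^{d_0}\), \(\lambda\mapsto\lambda(w)\). Summing over a basis of these vectors, we obtain a positive map
\begin{equation}\label{eq:F0}
F_0=\sum_wA_w^*\pi_0A_w .
\end{equation}
For \(x\in M\), the evaluation \(\ev_x\) belongs to \(W_x=\ker F_0(x)\). Conversely, let \(y\in X\) and \(\lambda\in W_y\). Multiplying \eqref{eq:conductor} by \(f\in R_{e-1}\) gives \(\lambda(qfb)=b(y)\lambda(qf)\). By induction on the degree,
\begin{equation}\label{eq:evaluation}
\lambda(qf)=f(y)\lambda(q)
\end{equation}
for all polynomials \(f\) of degree at most \(e\) on \(\{\ell=1\}\).

Suppose that \(p=\dim Y\geqslant2\). By Noether normalization, \(R\) is finite over a polynomial ring \(T=\CC[t_0,\ldots,t_p]\) in real linear forms. Take \(P,Q\) from Lemma~\ref{lem:schwarz} in the variables \(t_0,t_1,t_2\), and let \(k\) be their size. Write \(P=\sum_\nu f_\nu f'_\nu P_\nu\) with constant Hermitian matrices \(P_\nu\) and real forms \(f_\nu,f'_\nu\) of degree \(e\). Let \(G(y)\) be the Hermitian form
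\[
\lambda\longmapsto\ell(y)\sum_\nu\re\bigl(\lambda(qf_\nu)^*P_\nu\lambda(qf'_\nu)\bigr)
\]
on \(W\otimes\CC^k\). By \eqref{eq:evaluation}, it equals \(\lambda(q)^*P(y)\lambda(q)\) on \(W_y\otimes\CC^k\), so \(G\) is admissible. Apply Lemma~\ref{lem:face} and restrict to \(\ev_x\otimes\CC^k\). It follows that on \(M\) the matrix \(q^2P\) is a finite sum of uniform limits of matrices
\[
A(x)^*\pi(x)A(x),\qquad A\in\Mat_{d,k}(R_{e+c}),\quad\pi\text{ positive of size }d.
\]

Symmetric Gaussian elimination over \(\KK\) writes \(\pi(\bx)\) as a sum of at most \(d\) terms \(v^*v/\Delta\). Here \(v\) is a polynomial row, \(\Delta\neq0\) is a polynomial that is nonnegative on \(M\), and both have degree at most \(2^d\). So \(A^*\pi A\) is a sum of at most \(d\) terms \(g^*g/\Delta\), where \(g\) has entries in \(R_{e+c+2^d}\). Normalize by \(\sup_M\Delta=1\). The rows \(g\) then stay bounded, since \(g^*g\leqslant A^*\pi A\) on \(M\). Passing to subsequences, we obtain an identity
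\[
q^2P=\sum_j g_j^*g_j/\Delta_j
\]
on a dense subset of \(M\), with the same degree bounds and with nonzero \(\Delta_j\geqslant0\). Since \(PQ=0\), all \(g_jQ\) vanish. Thus there is a nonzero row \(g\) over \(R_{e+c+2^d}\) with \(gQ=0\).

The graded \(T\)-module \(R\) is finitely generated and torsion-free. Hence finitely many homogeneous \(T\)-linear maps \(R\to T\) are jointly injective; let \(c'\) bound their degrees. Apply one of them to \(g\), and then extract a coefficient with respect to \(t_3,\ldots,t_p\). This yields a nonzero homogeneous row over \(\CC[t_0,t_1,t_2]\) that annihilates \(Q\) and has degree at most \(e+c+2^d+c'\). The constants do not depend on \(e\), so for large \(e\) this contradicts Lemma~\ref{lem:schwarz}.
\end{proof}

To bound the genus we cannot afford the factor \(q\). We therefore determine the kernels \(W_y\) exactly, and twist admissible maps by flat bundles.

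\begin{proposition}\label{prop:genus}
The normalization \(\gamma\colon\Gamma\to Y\) has genus at most one.
\end{proposition}

\begin{proof}
Put \(L=\gamma^*\cO(1)\), and let \(\cK\subseteq\cO_\Gamma^{d_0}\) be the subbundle with generic fiber \(\ker\pi_0(\bx)\).

\emph{Step 1: the kernels.} For \(y\in X\), consider
\[
\theta_y\colon\cK^{\oplus d_0}\to\cO,\qquad(w_i)_i\mapsto\sum_i(\pi_0(y)w_i)_i.
\]
This map is nonzero by Proposition~\ref{prop:separate}, so its image is \(\cO(-B_y)\) for an effective divisor \(B_y\). The bundle \(\ker\theta_y\) has degree \(d_0\deg\cK+\deg B_y\). It lies in a trivial bundle, so all its subsheaves have nonpositive degree. Consequently \(\deg B_y\leqslant-d_0\deg\cK\), and every quotient of \(\ker\theta_y\) has degree at least \(d_0\deg\cK\). By Serre duality, there is an \(e_0\) with \(H^1(\ker\theta_y\otimes L^e)=0\) for all \(e\geqslant e_0\) and all \(y\).

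For \(e\geqslant e_0\), put \(W^e=H^0(L^e)^*\) and define \(F_0\) as in \eqref{eq:F0}, using a basis of \(H^0(\cK\otimes L^e)\). The vanishing just proved gives
\[
W^e_y=\ker F_0(y)=H^0(L^e(-B_y))^\perp.
\]

We claim that there is a \(\sigma\)-invariant effective divisor \(B\) such that, for all \(y\in X\),
\begin{equation}\label{eq:divisors}
B_y\leqslant B,\quad\text{or}\quad B_y\text{ is a reduced real point over }y.
\end{equation}
By Proposition~\ref{prop:separate}, the bundle map \((V\otimes\cO)/L^{-1}\to\operatorname{Hom}(\cK,\cO^{d_0})\) induced by \(\pi_0\) is injective on the fibers outside a finite set \(\Sigma\). Enlarge \(\Sigma\) by the preimages of the singular points of \(Y\). Outside \(\Sigma\), the divisor \(B_y\) is then empty or the reduced point \(\gamma^{-1}(y)\). For \(b\in\Sigma\), the linear space \(\{y\mid\pi_0(y)\cK_b=0\}\) does not contain \(Y\), since otherwise \(\cK\) would be constant and \(\theta_y\) would vanish for \(y\in M\). Hence \(B_y\) meets \(\Sigma\) for only finitely many \(y\in X\cap Y\). Together with the bound on \(\deg B_y\), this proves \eqref{eq:divisors}.

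\emph{Step 2: the bundle of an admissible map.} A Hermitian form on \(W^e\otimes\CC^k\) is a \(k\times k\) matrix with entries in \(\overline{H^0(L^e)}\otimes H^0(L^e)\). Its \emph{diagonal} is obtained by replacing \(\bar a\otimes b\) by the product \(a^\sigma b\), where \(a^\sigma=\overline{\sigma^*a}\). For an admissible \(G\), taking diagonals and using \(V^*\to H^0(L)\) gives an \(L\)-valued Hermitian form \(h_G\) on \((L^{-e})^{\oplus k}\). Let \(E_G\) be the quotient bundle by its generic radical.

Over \(x\in M\), the form \(h_G\) is the restriction of \(G(x)\) to \(\ev_x\otimes\CC^k\subseteq W^e_x\otimes\CC^k\). So it is positive semidefinite there, and it depends only on \([G]\). In particular, it is generically nondegenerate on every subbundle of \(E_G\), and these subbundles satisfy \eqref{eq:slope}. For small \(G\), the form \(h_G\) has rank at most \(d\). Lemma~\ref{lem:face} thus gives \(h_G=\sum_jh_{G_j}\) with summands of rank at most \(d\). By positivity, the radical of the sum is the intersection of the radicals. We obtain an injective map
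\begin{equation}\label{eq:embedding}
E_G\longrightarrow\bigoplus_jE_{G_j},\qquad G_j\text{ admissible},\quad\rank E_{G_j}\leqslant d.
\end{equation}

\emph{Step 3: twisting.} Let \(U\) be the holomorphic bundle on \(\Gamma\) obtained by pulling back a unitary local system on the surface \(\Gamma/\sigma\). Its fibers at conjugate points are identified, so the inner product defines an \(\cO\)-valued Hermitian form \(h_U\). This form is nondegenerate everywhere and positive definite at real points. We show that for every admissible \(G\) there is an admissible \(G'\) with \(E_{G'}\cong E_G\otimes U\).

For large \(f\), choose sections \(s_1,\ldots,s_N\) generating \(U\otimes L^f\), and let \(\Omega=(h_U(s_i,s_j))\in\Mat_N(H^0(L^{2f}))\) be their Gram matrix. Choose flat orthonormal frames near the image of \(B\) in \(\Gamma/\sigma\). Near \(B\), they turn \((s_1,\ldots,s_N)\) into a matrix of local sections of \(L^f\). Since \(f\) is large, some matrix \(D\) of global sections agrees with it modulo \(2B\). The diagonal of the positive semidefinite form \(\lambda\mapsto\|\lambda(D)\|^2\) on \(W^f\otimes\CC^N\) then agrees with \(\Omega\) modulo \(2B\). By (V2), the difference is the diagonal of a matrix with entries in
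\[
\overline{H^0(L^f(-B))}\otimes H^0(L^f(-B)),
\]
which we may take to be Hermitian. Adding it, we get a Hermitian form \(\kappa\) on \(W^f\otimes\CC^N\) with diagonal \(\Omega\), which is still positive semidefinite on \(H^0(L^f(-B))^\perp\otimes\CC^N\). Since \(\Omega\geqslant0\) at real points, \eqref{eq:divisors} shows that \(\kappa\geqslant0\) on \(W^f_y\otimes\CC^N\) for all \(y\in X\).

The dual of multiplication, \(W^{e+f}\to W^e\otimes W^f\), maps \(W_y^{e+f}\) into \(W_y^e\otimes W_y^f\). So the pullback \(G'\) of \(G\otimes\kappa\) is admissible. We have \(h_{G'}=h_G\otimes\Omega\), and hence \(E_{G'}\cong E_G\otimes U\).

\emph{Step 4: maximal slope.} Consider all nonzero subbundles of those \(E_G\) that have rank at most \(d\), for all \(e\geqslant e_0\) and all admissible \(G\). Such subbundles exist, since small maps are admissible. Their slopes are bounded above and lie in \(\frac1{d!}\mathbb Z\). Choose one, \(E\), of maximal slope \(\mu\). It is semistable.

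Suppose that \(\Gamma\) has genus at least two. The surface \(\Gamma/\sigma\) has nonempty boundary, and its fundamental group is free of rank equal to the genus. It therefore has an irreducible unitary representation of dimension greater than \(d^2\). Since \(\sigma\) has a fixed point, the fundamental group of \(\Gamma\) maps onto that of \(\Gamma/\sigma\). By (V1), the resulting bundle \(U\) is stable of degree zero, and \(E\otimes U\) is semistable of slope \(\mu\).

By Step 3 and \eqref{eq:embedding}, there is a nonzero map from \(E\otimes U\) to some \(E_{G_j}\) of rank at most \(d\). Its image \(E'\) has slope at least \(\mu\), while all subsheaves of \(E_{G_j}\) have slope at most \(\mu\). So \(E'\) is semistable of slope \(\mu\). We obtain a nonzero map from the stable bundle \(U\) to the semistable bundle \(E^*\otimes E'\), both of slope zero. Such a map is injective. Hence \(\rank U\leqslant d^2\), a contradiction.
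\end{proof}

Propositions~\ref{prop:dimension} and~\ref{prop:genus} prove Theorem~\ref{thm:main}. For subanalytic sets, finitely many smooth pieces are dense in \(X\), and the result becomes global.

\begin{corollary}\label{cor:global}
Let \(C\) be a proper cone whose base \(K\) is semialgebraic or, more generally, subanalytic. If \(C^{\min}\) is subhomogeneous, then \(X\) is a finite union of points and arcs of real algebraic curves of geometric genus at most one. In particular, \(C\) is semialgebraic.
\end{corollary}

\begin{proof}
The set \(X\) is compact and subanalytic, so it has a finite stratification into connected analytic submanifolds \cite{vdDM}. The strata that are open in \(X\) have dense union. By Theorem~\ref{thm:main} and the identity theorem, each of them is a point or a connected one-dimensional submanifold of a curve of genus at most one. Such sets are semialgebraic, and \(X\) is the union of their closures.
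\end{proof}

For example, the minimal system is not subhomogeneous for the following cones.
\begin{itemize}
\item The complex positive semidefinite matrices of size at least two and the Lorentz cones of dimension at least four, as first shown in \cite{N2}.
\item The real positive semidefinite matrices and the completely positive matrices of size at least three.
\item The cone of moments up to degree \(k\geqslant2\) on any compact semialgebraic set of dimension at least two.
\item The cones over \(\ell_p\)-balls of dimension at least three, for \(1<p<\infty\).
\item The exponential cone, whose extreme rays contain a transcendental analytic arc, and the cone over \(\{x^4+y^4\leqslant1\}\), whose boundary curve has genus three.
\end{itemize}

\section{Varieties and orbitopes}

Both genera allowed by Theorem~\ref{thm:main} occur. For smooth varieties embedded by complete linear systems, there is no further obstruction.

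\begin{theorem}\label{thm:normal}
Let \(Y\subseteq\mathbb P(V_\CC)\) be a smooth irreducible variety of positive dimension, defined over \(\R\), with \(V_\CC^*=H^0(Y,\cO(1))\). Assume that \(Y(\R)\) is nonempty and lies in an affine chart \(\{\ell=1\}\), and let \(C\) be the cone it generates. Then \(C^{\min}\) is subhomogeneous if and only if \(Y\) is a rational normal curve or an elliptic normal curve. In this case the subhomogeneity degree is \(\lceil n/2\rceil\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:round}, \(X\) agrees with \(Y(\R)\) near a round point. Nonempty open subsets of \(Y(\R)\) are Zariski dense in \(Y\), so necessity follows from Theorem~\ref{thm:main}.

Now let \(Y\) be a curve of genus \(g\leqslant1\), and put \(L=\cO(1)\). Since \(\ell\) has no real zero, \(\deg L=2m\) is even, and \(n=2m+1-g\). A nonzero positive map \(F\) of size \(s\) is an \(L\)-valued Hermitian form \(h\) on \(\cO^s\). Let \(E_0\) be the quotient by its generic radical. Among the bundles \(E\supseteq E_0\) of the same rank to which \(h\) extends regularly, choose one of maximal degree. This is possible by \eqref{eq:slope}.

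We claim that \(h\) is nondegenerate everywhere on \(E\). Otherwise there are a point \(p\) and a local section \(v\) with \(v(p)\neq0\), such that \(h(\cdot,v)\) vanishes at \(p\). Let \(t\) be a local parameter at \(p\), real if \(p\) is real, and enlarge \(E\) at \(p\) by \(v/t\). If \(p\neq\sigma p\), the form remains regular. If \(p=\sigma p\), we need in addition that \(h(v,v)\) vanishes to order two. This holds because it is nonnegative at nearby real points. In both cases maximality is contradicted.

By \eqref{eq:slope}, the bundle \(E\) has slope \(m\) and its subbundles have slope at most \(m\). By (V3), it has a line subbundle of degree \(m\). The form is nondegenerate everywhere on this subbundle, which therefore splits off orthogonally. By induction, \(E\) is an orthogonal sum of line bundles \(E_j\) of degree \(m\). The Gram matrix \(\pi_j\) of \(h\) on \(H^0(E_j)\) has entries in \(H^0(L)=V_\CC^*\). It is a positive map of size \(m+1-g=\lceil n/2\rceil\). With the induced maps \(A_j\colon\CC^s\to H^0(E_j)\), we get \(F=\sum_jA_j^*\pi_jA_j\). So Proposition~\ref{prop:small} applies with \(d=\lceil n/2\rceil\).

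Each \(E_j\) is globally generated. A positive summand of \(\pi_j\) annihilates the kernel of \(H^0(E_j)\otimes\cO\to E_j\), so it descends to a section of the trivial bundle \(L\otimes(E_j^\sigma\otimes E_j)^{-1}\). Hence it is a multiple of \(\pi_j\). Since \(\pi_j(u)\) is invertible, no smaller \(d\) works.
\end{proof}

High Veronese embeddings are linearly normal. So, for any smooth irreducible projective variety of positive dimension whose real points form a nonempty subset of an affine chart, the moment cones of high degree have subhomogeneous minimal systems exactly if the variety is a curve of genus at most one.

Without linear normality, even rational curves can fail. To see this, we attach to a positive map \(F\) of size \(s\) the complex vector space of rows
\[
H(F)=\{r\in(V_\CC^*)^{1\times s}\mid r^*r\leqslant cF\text{ on \(X\) for some }c>0\}.
\]
Every zero of \(F\) imposes a condition on \(H(F)\). The next result limits the number of these conditions, provided that the zeros can be moved.

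\begin{proposition}\label{prop:half}
Let \(C\) be semialgebraic and \(C^{\min}\) subhomogeneous. Let \(F_1,F_2,\ldots\) be an infinite sequence of positive maps of size \(s\) with \(\dim H(F_i)=h\), no two of which are singular at the same point of \(X\). Then \(h\geqslant ns/2\).
\end{proposition}

\begin{proof}
\emph{Step 1: a dimension bound.} Regard a positive map \(F\) of size \(S\) as a linear map \(V\otimes\CC^S\to\CC^S\), and put
\[
N(F)=\operatorname{span}\{x\otimes z\mid x\in X,\ F(x)z=0\}.
\]
We show that the semialgebraic set of those \(F\) with \(\codim N(F)\leqslant b\) has dimension at most \(2Sb+cS\), where \(c\) depends only on \(n\) and \(d\).

Let \(N\) be one of the spaces that occur. All \(F\) with \(N(F)=N\) lie in the real vector space \(\mathcal L_N\) of linear maps \(V\to\Her_S\) that annihilate \(N\). Adding the small summands of such an \(F\) one at a time, and keeping only those that make the space decrease, we find
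\[
F^0=\sum_{j\leqslant nS}A_j^*\pi_jA_j\qquad\text{with }N(F^0)=N.
\]
Choose also a basis of \(N\) consisting of vectors \(x_i\otimes z_i\) with \(x_i\in X\). Make these choices semialgebraically in \(N\), and partition the set of all \(N\) into finitely many manifolds on which they are differentiable and \(\dim\mathcal L_N\) is constant \cite{BCR}.

In a tangent space of such a manifold, the conditions \(\dot\pi_j=0\) and \(\dot x_i=0\) define a subspace \(\mathcal T\) of codimension at most \(cS\). The maps \(\pi_jA_j\) annihilate \(N\). So for vectors in \(\mathcal T\), the derivative \(\dot F^0\) belongs to
\[
\mathcal D=\{D+D^*\mid D\colon V\to\Mat_S(\CC)\text{ annihilates }N\}.
\]
This space contains \(\mathcal L_N\) and has real dimension at most \(2Sb\). If \(\dot F^0\in\mathcal L_N\), differentiating \(F^0(x_i)z_i=0\) gives \(F^0(x_i)\dot z_i=0\). Then \(x_i\otimes\dot z_i\in N\) for all \(i\), and the tangent vector is zero. Thus \(\mathcal T\) embeds into \(\mathcal D/\mathcal L_N\), and \(\dim\mathcal T+\dim\mathcal L_N\leqslant2Sb\). This proves the bound.

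\emph{Step 2: dilations with many zeros.} We may assume that \(t=ns-h>0\). For each \(j\), choose a basis \(r_{j1},\ldots,r_{jt}\) of a complement of \(H(F_j)\). Fix \(m\), put \(F=F_1\oplus\cdots\oplus F_m\), and regard \(r_{jb}\) as a row of length \(ms\) supported in the \(j\)-th block. Let \(\widetilde F\) be any map close to \(F\) with \(\widetilde F-F>0\) on \(X\).

For \(\beta\in\Mat_{t,mt}(\CC)\), let \(B_\beta\) be the matrix with rows \(\sum_{j,b}\beta_{a,jb}r_{jb}\), for \(a=1,\ldots,t\). Maximize \(\tau(\beta)=\re\sum_{j,a}\beta_{a,ja}\) subject to positivity of
\[
\widehat F=\begin{pmatrix}\widetilde F&-B_\beta^*\\-B_\beta&\ell I_t\end{pmatrix},
\]
that is, subject to \(\|B_\beta(x)z\|^2\leqslant z^*\widetilde F(x)z\) for all \(x\in X\) and unit vectors \(z\). The feasible set is compact and convex. It shrinks to \(\{0\}\) as \(\widetilde F\to F\), because in the limit the rows of the \(j\)-th block of \(B_\beta\) lie in \(H(F_j)\). All constraints are strict at \(\beta=0\). So at a maximizer, the gradient of \(\tau\) is a nonnegative combination of the gradients of finitely many active constraints \((x_l,z_l)\). Absorb the multipliers into the \(z_l\), and put \(\zeta_l=B_\beta(x_l)z_l\). Then \((z_l,\zeta_l)\in\ker\widehat F(x_l)\), and
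\begin{equation}\label{eq:kkt}
\sum_l\overline{\zeta_{l,a}}\;r_{jb}(x_l)z_l=\delta_{ab}\qquad\text{for all }j,a,b.
\end{equation}
In particular, \(\sum_l\|\zeta_l\|^2=\tau(\beta)\), which tends to zero as \(\widetilde F\to F\).

By compactness, there is an \(\varepsilon>0\) such that at each point of \(X\) we have \(F_j\geqslant\varepsilon I\) for all \(j\leqslant m\) with at most one exception. Choose an index \(i(l)\) such that this holds at \(x_l\) for all \(j\neq i(l)\). For these \(j\), the \(j\)-th block of \(z_l\) has squared norm at most \(z_l^*\widetilde F(x_l)z_l/\varepsilon=\|\zeta_l\|^2/\varepsilon\). Now consider the \(mt\) vectors
\[
w_{ia}=\sum_{l:\,i(l)=i}\overline{\zeta_{l,a}}\;x_l\otimes(z_l,\zeta_l)\in N(\widehat F),
\]
and view the \(r_{jb}\), extended by zero, as functionals on them. For \(j\neq i\), our estimate gives \(r_{jb}(w_{ia})=O(\tau(\beta))\). By \eqref{eq:kkt}, the matrix \((r_{jb}(w_{ia}))\) therefore tends to the identity as \(\widetilde F\to F\). So eventually \(\dim N(\widehat F)\geqslant mt\).

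Thus all maps \(\widetilde F\) in an open set of dimension \(n(ms)^2\) are corners of positive maps of size \(ms+t\) with \(\codim N(\widehat F)\leqslant mh+nt\). By Step 1,
\[
n(ms)^2\leqslant2(ms+t)(mh+nt)+c(ms+t).
\]
Letting \(m\to\infty\) gives \(ns\leqslant2h\).
\end{proof}

An \emph{orbitope} is the convex hull of an orbit of a compact group in a real representation \cite{SSS}. Examples are balls, sets of real or complex density matrices, sets of separable states, and convex hulls of Grassmannians and of trigonometric curves with arbitrary frequencies. The two obstructions together settle all cases with a connected group.

\begin{theorem}\label{thm:orbitopes}
Let \(C\) be the cone over an orbitope of a compact connected Lie group. Then \(C^{\min}\) is subhomogeneous if and only if \(C\) is isomorphic to the cone of positive semidefinite Hermitian Toeplitz matrices of some size \(k+1\geqslant1\). In this case the subhomogeneity degree is \(k+1\).
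\end{theorem}

\begin{proof}
The Toeplitz cone is a ray for \(k=0\). For \(k\geqslant1\) it is generated by the rational normal curve \((e^{ij\theta})_{|j|\leqslant k}\), so Theorem~\ref{thm:normal} applies.

Conversely, let \(C^{\min}\) be subhomogeneous. The set \(X\) is the orbit, a compact connected manifold. By Theorem~\ref{thm:main} it is a point or a circle, and we may assume the latter. The group acts on it by rotations. Hence \(V_\CC^*\) is spanned by the functions \(e^{ij\theta}\), \(j\in\Lambda\), where \(0\in\Lambda=-\Lambda\subseteq\mathbb Z\) and \(\gcd\Lambda=1\). Write \(n=2k+1\) and \(m=\max\Lambda\). The Zariski closure \(Y\) of \(X\) is a curve of degree \(2m\). We have to show that \(m\leqslant k\).

Call a positive map \emph{regular} if it is singular at only finitely many points of \(X\). Suitable rotations of a regular map \(F\) of size \(s\) have pairwise disjoint singular sets. So Proposition~\ref{prop:half} gives
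\begin{equation}\label{eq:half}
\dim H(F)\geqslant ks+s/2.
\end{equation}
The linear spans of \(j\) points of \(X\) sweep out a set of dimension at most \(2j\). Since \(\partial C\) has dimension \(2k\), some nonzero \(\varphi\in C^\vee\) vanishes at \(k\) linearly independent points of \(X\). It is regular, and \(\dim H(\varphi)\leqslant k+1\). So we can choose a regular \(F\) of maximal size \(s\) subject to \(\dim H(F)\leqslant ks+1\). By \eqref{eq:half}, we have \(s\leqslant2\) and \(\dim H(F)=ks+1\).

For \(r\in H(F)\), the rational function \(f_r=rF^{-1}r^*\) is bounded on \(X\), hence continuous. We claim that \(f_r\in V^*\). Choose an interior point \(v\) of \(C\) that is not in the span of \(k\) points of \(X\), and minimize \(\psi(v)\) over all \(\psi\in V^*\) with \(\psi\geqslant f_r\) on \(X\). At a minimizer, \(v\) is a nonnegative combination of points where \(\psi=f_r\). These points therefore span a space of dimension at least \(k+1\). If \(f_r\notin V^*\), then
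\[
F'=\begin{pmatrix}F&r^*\\r&\psi\end{pmatrix}
\]
is regular. For \((r',b)\in H(F')\) we have \(r'\in H(F)\). If \(r'=0\), then \(|b|^2\leqslant c(\psi-f_r)\) for some \(c\), so \(b\) lies in a space of dimension at most \(k\). Thus \(\dim H(F')\leqslant k(s+1)+1\), contradicting maximality. This proves the claim.

By polarization, \(r\mapsto f_r\) defines a positive map \(\pi\) of size \(ks+1\), with \(\pi(u)>0\) and \(\rank\pi\leqslant s\) on \(X\). For \(x=(x_1,\ldots,x_{k-1})\in X^{k-1}\), the space \(\bigcap_i\ker\pi(x_i)\) has dimension at least \(s+1\). On a nonempty open set of tuples, choose \(s+1\) independent vectors in it, depending continuously on \(x\), as the columns of a matrix \(A_x\). For a general pair \(x,y\) of nearby tuples in this set, consider
\[
\det\bigl(A_y^*\,\pi(\cdot)\,A_x\bigr).
\]
This form has degree \(s+1\leqslant3\), is nonzero at \(u\), and vanishes on \(Y\). The entries of the matrix vanish at the \(n-3\) points \(x_i,y_i\). So the projection of \(Y\) from these points is a plane curve of degree at most three. By the general position theorem \cite[Chapter~III]{ACGH}, projection from \(n-3\) general points of \(Y\) is birational and lowers the degree by exactly \(n-3\). Hence \(2m\leqslant n=2k+1\), and \(\Lambda=\{-k,\ldots,k\}\).
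\end{proof}

\section{Open problems}

Corollary~\ref{cor:global} reduces the semialgebraic case to configurations of finitely many points and arcs of rational or elliptic curves. It remains to decide, in arbitrary dimension, which linear relations among these pieces are allowed. The polygons in \cite{N1} and the trigonometric curves in Theorem~\ref{thm:orbitopes} indicate that there are very few. A first case is whether Theorem~\ref{thm:normal} holds without the assumption of linear normality.

A second problem concerns regularity. We used smoothness of \(X\) only to produce the map \(\pi_0\) in Proposition~\ref{prop:separate}. We expect that the conclusion of Corollary~\ref{cor:global} holds for every proper cone, so that subhomogeneity of \(C^{\min}\) alone would force \(C\) to be semialgebraic.

\end{document}
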